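\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large Strong mixing and the quenched CLT for stationary Markov chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textit{Keywords:} Markov chains, quenched limit theorems, strong mixing, central limit theorem, almost invariant sets.

\smallskip

\noindent\textit{Mathematical Subject Classification} (2020): 60F05, 60F17, 60J05, 60G10.

\bigskip

\textbf{Abstract}. We determine the Markov chains for which a central limit theorem under the stationary law always remains true from almost every starting point. Among totally ergodic, non-deterministic chains, they are exactly the strongly mixing ones. For these chains neither irreducibility nor a mixing rate is needed, and the conclusion extends to invariance principles, stable limits and empirical processes. Each of the other chains carries a bounded function whose normalized sums are asymptotically normal under the stationary law, but not from almost any starting point. The positive result rests on a decomposition of the $n$-step kernel of a strongly mixing chain into the stationary law, a term exponentially small in $L^2$, and a term which tends to zero in total variation almost everywhere.

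\section{Introduction and the main result}

Let $(\xi_n)_{n\in\mathbb Z}$ be a stationary Markov chain on a Polish space $S$, with transition kernel $Q(x,A)$ and marginal law $\pi$. We realize it on the canonical space, denote its law by $P$, and put $\mathcal F^n=\sigma(\xi_k,\,k\ge n)$. The probability and the expectation for the chain started from $x$ are $P^x$ and $E^x$. For a measurable $f:S\to\mathbb R$ let
\[
X_i=f(\xi_i),\qquad S_n=S_n(f)=\sum\nolimits_{i=1}^nX_i .
\]
A convergence in distribution
\begin{equation}
\frac{S_n-a_n}{b_n}\Rightarrow\mu \label{limit}
\end{equation}
is called \emph{annealed} if it holds under $P$, and \emph{quenched} if it holds under $P^x$ for $\pi$-almost every $x$. Integration in $x$ shows that a quenched limit theorem is also annealed. We ask for which chains the converse is true.

The converse holds for aperiodic positive Harris recurrent chains, for which $Q^n(x,\cdot)\to\pi$ in total variation (see Chen \cite{Chen}, Proposition 3.1). It is false in general, as the examples of Derriennic and Lin \cite{DL1} and of Voln\'y and Woodroofe \cite{VW} show. Without irreducibility the measures $Q^n(x,\cdot)$ may all be singular with respect to $\pi$, which is common in infinite dimensions. In that setting quenched theorems have been obtained mostly by martingale approximation, under quantitative conditions on $f$; see \cite{DL1}, \cite{DL2}, \cite{CP}, \cite{CM}. Peligrad \cite{Pel}, whose paper is our starting point, relates the quenched CLT to the almost sure convergence of $E^x(S_n^2)/n$ when $E(S_n|\xi_0,\xi_n)$ is negligible.

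The chain is \emph{strongly mixing} if
\[
\alpha_n=\sup_{A,B}|P(\xi_0\in A,\ \xi_n\in B)-\pi(A)\pi(B)|\to0 .
\]
The closest earlier result under this assumption is due to Dedecker, Merlev\`ede and Peligrad \cite{DMP}. They proved the quenched invariance principle under the condition of Doukhan, Massart and Rio,
\begin{equation}
\sum\nolimits_{n\ge1}\int_0^{\alpha_n}q^2(u)\,du<\infty, \label{DMR}
\end{equation}
where $q$ is the upper tail quantile function of $|X_1|$. Barrera, Peligrad and Peligrad \cite{BPP} gave a second proof. They remarked that, for practical purposes, the CLT for strongly mixing sequences is therefore quenched. Both papers also cover non-Markov sequences and weaker coefficients. However, (\ref{DMR}) requires a finite variance and summable coefficients, and it leads only to the normalization $\sqrt n$.

We show that for Markov chains no condition like (\ref{DMR}) is needed. Strong mixing alone makes annealed limit theorems quenched, and it is the weakest assumption on the chain that does so.

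We use the following conventions. The abbreviation a.e.\ refers to $\pi$, and a.s.\ refers to $P$. An event of $\mathcal F^0$ that holds a.s.\ has $P^x$-probability one for a.e.\ $x$. We write $\pi(h)=\int h\,d\pi$ and $Qh(x)=\int h(y)Q(x,dy)$. The norm $\|\cdot\|_p$ is that of $L^p(\pi)$ or $L^p(P)$, and $\|h\|_\infty=\sup_S|h|$. As in \cite{Pel}, the chain is \emph{totally ergodic} if every power $Q^d$ is ergodic, or equivalently if every power of the shift is ergodic. Strongly mixing chains have this property. The chain is \emph{deterministic} if $Q(x,\cdot)$ is a point mass for a.e.\ $x$. In that case no nondegenerate limit theorem can be quenched.

\begin{theorem}\label{main}
Let the chain be totally ergodic and not deterministic. Then the following are equivalent.

(a) The chain is strongly mixing.

(b) Whenever $\pi(\log^+|f|)<\infty$ and $b_n\ge n^{\varepsilon}$ for some $\varepsilon>0$ and all large $n$, an annealed limit theorem (\ref{limit}) is quenched.

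(c) Whenever $f$ is bounded and centered and $b_n\ge\sqrt n$, an annealed CLT $S_n/b_n\Rightarrow N(0,1)$ is quenched.
\end{theorem}

\begin{remark}\label{growth}
The implication (a)$\Rightarrow$(b) holds for every strongly mixing chain. The growth condition in (b) is then automatic if $b_n\to\infty$ and $\mu$ is nondegenerate. Indeed, by Theorem 18.1.1 in \cite{IL}, in that case $\mu$ is stable of some index $p\le2$ and $b_n$ is regularly varying with index $1/p$. Periodic chains on a finite set show that total ergodicity is needed for (c)$\Rightarrow$(a).
\end{remark}

When strong mixing fails, (c) already fails for normalizations arbitrarily close to $\sqrt n$.

\begin{theorem}\label{converse}
Let the chain be totally ergodic, not deterministic and not strongly mixing. Let $1\le\tau_n\to\infty$. Then there are a bounded centered function $f$ and constants $\sqrt n\le b_n\le\tau_n\sqrt n$ such that $S_n/b_n\Rightarrow N(0,1)$ under $P$, while
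\[
\limsup_{n\to\infty}P^x(|S_n|\ge5b_n)\ge\tfrac25\quad\text{for a.e.\ }x .
\]
\end{theorem}

The next section describes the structure behind (a)$\Rightarrow$(b) and derives further quenched theorems from it.

\section{A decomposition of the kernel and its consequences}

\begin{theorem}\label{decomposition}
The chain is strongly mixing if and only if there are a constant $c>0$ and bounded signed kernels $A_n$, $R_n$ such that
\[
Q^n(x,\cdot)=\pi+A_n(x,\cdot)+R_n(x,\cdot)
\]
and, for all bounded $h$,
\[
\|A_nh\|_2\le2e^{-cn}\|h\|_2,\qquad |R_nh(x)|\le r_n(x)\|h\|_\infty,
\]
where $r_n\to0$ a.e.\ and in $L^2(\pi)$.
\end{theorem}

For an aperiodic Harris chain one can take $A_n=0$. For a chain with $L^2$ norm less than one on centered functions one can take $R_n=0$. Thus these two classical mechanisms together account for all strongly mixing chains. The rate $e^{-cn}$ is exponential however slowly $\alpha_n$ decreases, and this is what yields almost sure statements.

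\begin{theorem}\label{transfer}
Let the chain be strongly mixing and let $c$ be as in Theorem \ref{decomposition}.

(i) If $Z_n$ is $\mathcal F^n$-measurable and, for large $n$, takes at most $e^{cn}$ values, then
\[
\sum\nolimits_z|P^x(Z_n=z)-P(Z_n=z)|\to0\quad\text{a.e.}
\]

(ii) Let $Y_n$ be $\mathcal F^0$-measurable random elements of a separable metric space with metric $d$, and let $l_n=\lceil c^{-1}\log n\rceil$. Assume that there are $\mathcal F^{l_n}$-measurable elements $Y_n'$ with $d(Y_n,Y_n')\to0$ a.s. Then, for every bounded Lipschitz function $\varphi$,
\[
E^x\varphi(Y_n)-E\varphi(Y_n)\to0\quad\text{a.e.}
\]
In particular, if $Y_n\Rightarrow\mu$ under $P$, then $Y_n\Rightarrow\mu$ under $P^x$ for a.e.\ $x$.
\end{theorem}

So every limit theorem which is insensitive to the first $O(\log n)$ steps is quenched. Here are three instances. The space $D[0,1]$ carries the Skorohod topology.

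\begin{corollary}\label{instances}
Let the chain be strongly mixing.

(i) Let $f$ and $b_n$ be as in Theorem \ref{main}(b), and let $a_n(\cdot)\in D[0,1]$. If the processes $(S_{[nt]}-a_n(t))/b_n$ converge in law in $D[0,1]$ under $P$, then they converge to the same limit under $P^x$ for a.e.\ $x$.

(ii) If $f$ takes values in $[0,1]$, the same is true for the empirical processes $n^{-1/2}\sum_{k\le n}(1\{X_k\le t\}-P(X_1\le t))$.

(iii) If $f$ is centered and square integrable, $\sigma_n^2=E(S_n^2)\to\infty$ and $(S_n^2/\sigma_n^2)$ is uniformly integrable under $P$, then the CLT $S_n/\sigma_n\Rightarrow N(0,1)$ is quenched.
\end{corollary}

Strong mixing can often be verified without any estimate, because it survives a change of density. The next statement is in the spirit of the perturbation results for weak Poincar\'e inequalities in \cite{RW}.

\begin{corollary}\label{metropolis}
Let $Q_0$ be reversible with respect to a probability $\pi_0$, and let its stationary chain be strongly mixing. Let $\pi(dx)=w(x)\pi_0(dx)$ be a probability with $0<w<\infty$. Let $Q$ be the Metropolis kernel which draws $y$ from $Q_0(x,\cdot)$ and accepts it with probability $\min(1,w(y)/w(x))$. Then the stationary chain with kernel $Q$ is strongly mixing. Hence Theorem \ref{main}(b), Theorem \ref{transfer} and Corollary \ref{instances} apply to it.
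\end{corollary}

For example, let $\pi_0$ be a nondegenerate centered Gaussian measure on an infinite-dimensional separable Hilbert space. Let $Q_0(x,\cdot)$ be the law of $\rho x+\sqrt{1-\rho^2}\,\zeta$, where $0<\rho<1$ and $\zeta$ has law $\pi_0$. The chain $Q_0$ has $\alpha_n\le\rho^n$, and $Q$ is the preconditioned Crank--Nicolson algorithm. By the Feldman--H\'ajek theorem every $Q^n(x,\cdot)$ is singular with respect to $\pi$, so the Harris theory does not apply. Hairer, Stuart and Vollmer \cite{HSV} proved a spectral gap and a quenched CLT under regularity and growth conditions on $\log w$. Corollary \ref{metropolis} transfers annealed limit theorems for every positive density $w$.

We close the section with a comment on the question of Kipnis and Varadhan \cite{KV}, whether their invariance principle for reversible chains is quenched. Corollary \ref{instances}(i) gives a positive answer for strongly mixing chains. We do not treat the other reversible chains. Theorem \ref{converse} does not decide that case, since $b_n/\sqrt n$ may be unbounded there.

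\section{Proofs}

Let $\Pi$ be the kernel $\Pi(x,\cdot)=\pi$, and put
\[
\delta_n=\sup_{|h|\le1}\|Q^nh-\pi(h)\|_1 .
\]
This sequence is nonincreasing and bounded by $1$, and $\alpha_n\le\delta_n\le4\alpha_n$. For a kernel $K$, we denote by $\|K\|$ its operator norm on $L^2(\pi)$.

The first lemma says that strong mixing gives a small $L^2$ norm outside a small set. This phenomenon goes back to Bradley \cite{Br}. We derive the form we need from Grothendieck's theorem (see \cite{Pis}), which states the following. If $\beta$ is a bounded bilinear form on a real space $C(K)$, with $K$ compact, then there are positive linear functionals $\lambda_1,\lambda_2$ with $\lambda_i(1)=1$ such that
\[
|\beta(g,h)|\le2\|\beta\|\,\lambda_1(g^2)^{1/2}\lambda_2(h^2)^{1/2}.
\]

\begin{lemma}\label{restricted}
For every $m\ge1$ there is a set $G$ with $\pi(G)\ge7/8$ such that the kernel $1_G(x)\,(Q^m-\Pi)(x,dy)\,1_G(y)$ has norm at most $32\delta_m$ on $L^2(\pi)$.
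\end{lemma}

Proof. The algebra $L^\infty(\pi)$ is a $C(K)$ space. On it, the form $\beta(g,h)=\pi(g\,(Q^m-\Pi)h)$ has norm $\delta_m$. With $\lambda=(\lambda_1+\lambda_2)/2$, Grothendieck's theorem gives
\[
|\beta(g,h)|\le4\delta_m\,\lambda(g^2)^{1/2}\lambda(h^2)^{1/2}.
\]
Take a maximal family of disjoint measurable sets $B$ satisfying $\lambda(1_B)>8\pi(B)$. Each of them has positive $\pi$-measure, so the family is countable. Since $\lambda(1)=1$, its union has $\pi$-measure at most $1/8$. Let $G$ be the complement of the union.

By maximality, $\lambda(1_B)\le8\pi(B)$ for all measurable $B\subset G$. Uniform approximation by simple functions gives $\lambda(1_Gh^2)\le8\|h\|_2^2$ for bounded $h$. Hence $|\beta(1_Gg,1_Gh)|\le32\delta_m\|g\|_2\|h\|_2$. $\square$

\bigskip

\textbf{Proof of Theorem \ref{decomposition}}

\bigskip

If the decomposition holds, then $\delta_n\le2e^{-cn}+\|r_n\|_1\to0$.

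Assume now that the chain is strongly mixing. We treat each step inside $G$ as an attempt to regenerate, as in the splitting of Nummelin \cite{Num}. The residual kernel is no longer positive, and we use instead that it is small in $L^2$. The ergodic theorem, which needs no rate, provides enough attempts.

Fix $m$ with $32\delta_m\le1/16$, and let $G$ be given by Lemma \ref{restricted}. Define
\[
T_1(x,dy)=1_G(x)Q^m(x,dy)1_G(y),\qquad T_0=Q^m-T_1,
\]
\[
J(x,dy)=1_G(x)1_G(y)\pi(dy),\qquad D_1=T_1-J,\qquad D_0=T_0 .
\]
The kernels $T_0$ and $T_1$ are nonnegative, $\|D_0\|\le1$ and $\|D_1\|\le1/16$.

For a word $w=w_1\dots w_j$ in the letters $0$ and $1$, let $|w|=j$ and $s(w)=\sum_iw_i$. Put $T_w=T_{w_1}\cdots T_{w_j}$ and $D_w=D_{w_1}\cdots D_{w_j}$. For the empty word both are the identity. Then
\begin{equation}
Q^{mj}=\sum_{|w|=j}T_w,\qquad \|D_w\|\le16^{-s(w)},\qquad T_w=D_w+\sum_{w=u1v}D_uJT_v . \label{words}
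\end{equation}
The last sum runs over the positions of the letter $1$ in $w$. That identity is obtained by replacing the factors $T_{w_i}$ by $D_{w_i}$ one at a time, from the left.

For an integer $t\ge0$, call $w$ \emph{$t$-good} if $s(u)\ge|u|/2-t$ for every prefix $u$ of $w$, including $w$ itself. We use the last identity of (\ref{words}) for the $t$-good words only. This gives
\[
Q^{mj}=A_{j,t}+H_{j,t}+F_{j,t}.
\]
Here $A_{j,t}$ is the sum of $D_w$ over the $t$-good words of length $j$, and $H_{j,t}$ collects the terms $D_uJT_v$ coming from these words. The kernel $F_{j,t}$ is the sum of $T_w$ over the remaining words of length $j$. We estimate the three kernels in turn.

There are at most $2^j$ words in $A_{j,t}$, so
\begin{equation}
\|A_{j,t}\|\le2^j\,16^{\,t-j/2}=16^t\,2^{-j}. \label{estA}
\end{equation}

Next, $H_{j,t}=\sum_uD_uJV_u$, where $u$ runs over the $t$-good words with $|u|<j$, and $V_u$ is the sum of $T_v$ over those $v$ for which $u1v$ is $t$-good of length $j$. We have $0\le V_u\le Q^{m(j-|u|-1)}$. Since $\pi$ is invariant, for bounded $h$,
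\[
|D_uJV_uh(x)|=|D_u1_G(x)|\,|\pi(1_GV_uh)|\le|D_u1_G(x)|\,\|h\|_1 .
\]
Let $\psi_t=\sum_u|D_u1_G|$, the sum being over all $t$-good words. This function does not depend on $j$, and
\begin{equation}
|H_{j,t}h(x)|\le\psi_t(x)\|h\|_1,\qquad \|\psi_t\|_2\le\sum_{i\ge0}2^i\,16^{\,t-i/2}=2\cdot16^t . \label{estH}
\end{equation}

Finally, let $\eta_i=1_G(\xi_{(i-1)m})1_G(\xi_{im})$, so that $T_w(x,S)=P^x(\eta_1\dots\eta_{|w|}=w)$. The kernel $F_{j,t}$ is nonnegative and
\begin{equation}
F_{j,t}(x,S)\le\chi_t(x):=P^x\Big(\sum\nolimits_{i\le k}\eta_i<k/2-t\ \text{ for some }k\Big). \label{estF}
\end{equation}
The sequence $(\eta_i)$ is stationary and ergodic, with mean at least $3/4$. By Birkhoff's theorem, $\sup_k(k/2-\sum_{i\le k}\eta_i)<\infty$ a.s. Therefore $\chi_t\downarrow0$ a.e.\ as $t\to\infty$.

Given $n$, put $j=[n/(2m)]$ and $l=n-mj\ge n/2$. Let $t=t_n$ be the largest integer $t\ge0$ with
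\[
16^t\le2^{j/2}\quad\text{and}\quad\delta_l\le32^{-t}.
\]
Then $t_n\to\infty$. Since $Q^n-\Pi=Q^{mj}(Q^l-\Pi)$, we may define
\[
A_n=A_{j,t}(Q^l-\Pi),\qquad R_n=(H_{j,t}+F_{j,t})(Q^l-\Pi).
\]
By (\ref{estA}) and $\|Q^l-\Pi\|\le1$, we get $\|A_n\|\le2^{-j/2}\le2e^{-cn}$ with $c=(\log2)/(4m)$. By (\ref{estH}) and (\ref{estF}), for $|h|\le1$,
\[
|R_nh|\le r_n:=32^{-t_n}\psi_{t_n}+2\chi_{t_n}.
\]
By (\ref{estH}), $\sum_t32^{-t}\|\psi_t\|_2<\infty$. Thus $32^{-t}\psi_t\to0$ a.e.\ and in $L^2(\pi)$, and the same holds for $r_n$. $\square$

\bigskip

\textbf{Proof of Theorem \ref{transfer}}

\bigskip

(i) By the Markov property there are functions $h_z\ge0$ with $\sum_zh_z=1$ such that $P^x(Z_n=z)=Q^nh_z(x)$ and $P(Z_n=z)=\pi(h_z)$. Any signed sum $\sum_z\pm h_z$ is bounded by $1$, so $\sum_z|R_nh_z|\le r_n$. By the Cauchy--Schwarz inequality, for large $n$,
\[
\Big\|\sum\nolimits_z|A_nh_z|\Big\|_1\le2e^{-cn}\sum\nolimits_z\pi(h_z)^{1/2}\le2e^{-cn/2}.
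\]
This is summable in $n$, so $\sum_z|A_nh_z|\to0$ a.e.

(ii) Let $|\varphi|\le1$. By dominated convergence, $\varphi(Y_n)-\varphi(Y_n')$ tends to zero in $L^1(P)$, and in $L^1(P^x)$ for a.e.\ $x$. By the Markov property there is $h_n$ with $|h_n|\le1$ such that
\[
E^x\varphi(Y_n')-E\varphi(Y_n')=A_{l_n}h_n(x)+R_{l_n}h_n(x).
\]
The last term tends to zero a.e. So does the other, because $\sum_n\|A_{l_n}h_n\|_2^2\le\sum_n4n^{-2}<\infty$. For the final assertion, recall that weak convergence on a separable metric space is determined by countably many bounded Lipschitz functions. $\square$

\bigskip

\textbf{Proof of (a)$\Rightarrow$(b) in Theorem \ref{main} and of Corollary \ref{instances}}

\bigskip

If $\pi(\log^+|f|)<\infty$, the Borel--Cantelli lemma gives $k^{-1}\log^+|X_k|\to0$ a.s. Since $l_n=O(\log n)$ and $b_n\ge n^\varepsilon$, it follows that
\[
b_n^{-1}\sum\nolimits_{k\le l_n}|X_k|\to0\quad\text{a.s.}
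\]
We apply Theorem \ref{transfer}(ii), with $Y_n'$ obtained from $Y_n$ by deleting the summands of index at most $l_n$. This proves (b). It also proves part (i) of the corollary, because the Skorohod metric is dominated by the uniform one. In part (ii) the deletion changes the process uniformly by at most $l_n/\sqrt n$.

In part (iii) the annealed CLT is the theorem of Denker \cite{Den} for strongly mixing sequences. It is quenched by (b) and Remark \ref{growth}. $\square$

\bigskip

We turn to the converse. For a measurable set $B$ put
\[
\partial_d(B)=P(1_B(\xi_0)\ne1_B(\xi_d)),\qquad \partial=\partial_1 .
\]
A sequence $(B_n)$ is \emph{almost invariant of size $a$} if $\partial(B_n)\to0$ and $\pi(B_n)\to a$. Such sequences are familiar in ergodic theory \cite{Sch}, and they were used to build counterexamples for projective criteria in \cite{DV}.

Suppose that $Q^d$ is ergodic, $\partial_d(B_n)\to0$ and $\pi(B_n)\to a$. Then $\|Q^d1_{B_n}-1_{B_n}\|_2\to0$. Every weak limit point of $(1_{B_n})$ in $L^2(\pi)$ is therefore $Q^d$-invariant, hence equal to $a$. Thus
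\begin{equation}
\pi(1_{B_n}h)\to a\,\pi(h)\quad\text{for all bounded }h. \label{indep}
\end{equation}
Consequently, for every $r\ge1$ we can choose indices $n\le n_1<\dots<n_r$, depending on $n$, such that
\begin{equation}
B_n'=B_{n_1}\cap\dots\cap B_{n_r}\quad\text{satisfies}\quad\partial_d(B_n')\to0,\quad\pi(B_n')\to a^r. \label{intersect}
\end{equation}

The next lemma is closely related to the work of Rosenblatt \cite{Ros} on uniform ergodicity and strong mixing. We include a proof.

\begin{lemma}\label{almostinv}
A totally ergodic chain is strongly mixing if and only if it has no almost invariant sequence of size $a\in(0,1)$.
\end{lemma}

Proof. For all $B$ and $d$ we have $2\pi(B)(1-\pi(B))-2\alpha_d\le\partial_d(B)\le d\,\partial(B)$. So a strongly mixing chain has no such sequence.

Suppose that the chain is not strongly mixing. The numbers
\[
\gamma_n=\sup\{\|Q^n\phi\|_2:\ |\phi|\le1,\ \pi(\phi)=0\}
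\]
decrease to a limit $\gamma$, and $\gamma>0$ because $\delta_n\le2\gamma_n$. Choose such functions $\phi_n$ with $\|Q^{2n}\phi_n\|_2\to\gamma$, and put $h_{n,j}=Q^{2n-j}\phi_n$ for $0\le j\le n$. Since $Q^jh_{n,j}=h_{n,0}$,
\begin{equation}
E\big(h_{n,j}(\xi_0)-h_{n,0}(\xi_{-j})\big)^2=\|h_{n,j}\|_2^2-\|h_{n,0}\|_2^2\le\gamma_n^2-\|h_{n,0}\|_2^2\to0 . \label{memory}
\end{equation}
Along a subsequence, the law of $h_{n,0}$ converges to a law with variance $\gamma^2>0$. Choose a number $s$ which is not an atom of this law and above which it has mass $a\in(0,1)$. Let $B_n=\{h_{n,0}>s\}$, so that $\pi(B_n)\to a$.

Call a sequence of events $(\Gamma_n)$ \emph{visible} if $P(\Gamma_n\triangle\{\xi_0\in C_n\})\to0$ for some sets $C_n$. By (\ref{memory}) and the choice of $s$, the events $\{\xi_{-j}\in B_n\}$ are visible for each fixed $j\ge0$. Finite Boolean combinations of visible sequences are visible. If $\Gamma_n^+$ denotes $\Gamma_n$ shifted by one unit of time, then
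\begin{equation}
\pi(C_n)=P(\Gamma_n)+o(1),\qquad\partial(C_n)\le P(\Gamma_n\triangle\Gamma_n^+)+o(1). \label{visible}
\end{equation}
Along a further subsequence, the law of $(1_{B_n}(\xi_j))_{j\in\mathbb Z}$ converges to a law $\nu$ on $\{0,1\}^{\mathbb Z}$, invariant under the shift $\theta$.

Suppose first that $\nu$ is not ergodic, or that it is ergodic without atoms. Then there is $b\in(0,1)$ with the following property: for every $\varepsilon>0$ some set $V$ satisfies $|\nu(V)-b|<\varepsilon$ and $\nu(V\triangle\theta^{-1}V)<\varepsilon$. In the first case take an invariant set, and in the second the lower half of a high Rokhlin tower. By approximation and stationarity, we may assume that $V$ depends on finitely many coordinates, all nonpositive. The events $\{(1_{B_n}(\xi_j))_j\in V\}$ are then visible. Now (\ref{visible}) and a diagonal choice give an almost invariant sequence of size $b$.

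In the remaining case $\nu$ is ergodic and has an atom. It is then carried by a periodic orbit, of period $d$ say, so $\partial_d(B_n)\to0$. Choose $r$ with $da^r<1$. Since $Q^d$ is ergodic, we can form the sets $B_n'$ of (\ref{intersect}). The events $\Gamma_n=\bigcup_{j=0}^{d-1}\{\xi_{-j}\in B_n'\}$ are visible, and $P(\Gamma_n\triangle\Gamma_n^+)\le\partial_d(B_n')\to0$. All limit points of $P(\Gamma_n)$ lie in $[a^r,da^r]\subset(0,1)$, so (\ref{visible}) applies again. $\square$

\bigskip

\textbf{Proof of Corollary \ref{metropolis}}

\bigskip

Every proposal is accepted with positive probability, and $\pi$ is equivalent to $\pi_0$. So, for each $d$, the law of $(\xi_0,\dots,\xi_d)$ for $(\pi_0,Q_0)$ is absolutely continuous with respect to its law for $(\pi,Q)$.

If $Q^d$ were not ergodic, there would be a set $B$ with $0<\pi(B)<1$ and $\partial_d(B)=0$. It would have the same properties for $(\pi_0,Q_0)$, which is impossible. Thus the Metropolis chain is totally ergodic. In the same way, an almost invariant sequence for $Q$ with size in $(0,1)$ would have a subsequence of the same kind for $Q_0$. Lemma \ref{almostinv} completes the proof. $\square$

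\bigskip

The function in Theorem \ref{converse} will be a series of coboundaries. For bounded $g$ put
\[
\Delta g=g-Qg,\qquad M_n(g)=\sum\nolimits_{k=1}^n\big(g(\xi_k)-Qg(\xi_{k-1})\big),\qquad\sigma(g)=\|M_1(g)\|_2 .
\]
Then $\sigma$ is a Hilbertian seminorm with $\sigma(g)\le\|g\|_2$, the sequence $M_n(g)$ is a martingale, and
\begin{equation}
S_n(\Delta g)=M_n(g)+Qg(\xi_0)-Qg(\xi_n). \label{martingale}
\end{equation}
For an ergodic chain, the martingale CLT and Birkhoff's theorem give the classical result of Gordin and Lif\v sic (see \cite{DL1}):
\begin{equation}
S_n(\Delta g)/\sqrt n\Rightarrow N(0,\sigma(g)^2)\quad\text{under $P$, and under $P^x$ for a.e.\ $x$.} \label{GL}
\end{equation}

We first find uniformly small coboundaries whose sums become large from most starting points. The proof depends on whether $\sigma(g)$ is controlled by $\Delta g$. An inequality of this type appears in the study of the global CLT by Cuny and Lin \cite{CL}.

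\begin{lemma}\label{block}
Let the chain be ergodic, with an almost invariant sequence of size $a\in(0,1)$. Let $0<\varepsilon<1$ and $N\ge1$. There are a bounded function $g$, an integer $N'\ge N$ and a set $W$ with $\pi(W)\ge1-\varepsilon$, such that $\|\Delta g\|_\infty\le\varepsilon$, $\sigma(g)\le20$ and
\[
\max_{N\le n\le N'}P^x\big(|S_n(\Delta g)|\ge10\sqrt n\big)\ge\tfrac12\quad\text{for all }x\in W.
\]
\end{lemma}

Proof. Suppose first that there is no constant $\Lambda\ge1$ such that
\begin{equation}
\sigma(g)\le\Lambda\|\Delta g\|_\infty\quad\text{for all bounded }g. \label{Lambda}
\end{equation}
After rescaling, we find $g$ with $\sigma(g)=20$ and $\|\Delta g\|_\infty\le\varepsilon$. Since $P(|N(0,400)|\ge10)>1/2$, the conclusion follows from (\ref{GL}) for large $N'$.

Suppose now that (\ref{Lambda}) holds. For bounded $h$, write $h_k=\sum_{i=0}^{n-k}Q^ih$. Then $\|\Delta h_k\|_\infty\le2\|h\|_\infty$ and
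\[
S_n(h)-E(S_n(h)|\xi_0)=\sum\nolimits_{k=1}^n\big(h_k(\xi_k)-Qh_k(\xi_{k-1})\big).
\]
The terms on the right are orthogonal. So the variance under $P^x$ satisfies
\begin{equation}
\int\mathrm{Var}^x(S_n(h))\,\pi(dx)\le4\Lambda^2n\|h\|_\infty^2 . \label{variance}
\end{equation}
It is therefore enough to make the mean $E^xS_n$ much larger than $\sqrt n$.

Let $\kappa=\min(a,1-a)$. Fix $k_0$ so large that $2^{k_0}\ge N$ and
\begin{equation}
\sum\nolimits_{k\ge k_0}2^{-k/16}<\min\Big(\frac\varepsilon5,\ \frac\kappa2,\ \frac1{2\Lambda}\Big). \label{k0}
\end{equation}
For a set $B$ of the almost invariant sequence put $u_k=2^{-k}\sum_{i=0}^{2^k-1}Q^i1_B$. Then $\|\Delta u_k\|_\infty\le2^{-k}$ and $2u_{k+1}=u_k+Q^{2^k}u_k$. Hence
\begin{equation}
E^xS_{2^k}(\Delta u_k)=2\big(Qu_k(x)-Qu_{k+1}(x)\big). \label{mean}
\end{equation}
We have $\|Qu_{k_0}-1_B\|_1\le2^{k_0}\partial(B)$ and $|1_B-a|\ge\kappa$. By the mean ergodic theorem, $Qu_k\to\pi(B)$ in $L^2(\pi)$. So we can choose $B$, and then $k_1>k_0$, such that
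\[
W_1=\{|Qu_{k_0}-Qu_{k_1}|\ge\kappa/2\}
\]
has measure at least $1-\varepsilon/3$. By (\ref{k0}), for each $x\in W_1$ there is a least $k=k(x)\in[k_0,k_1)$ with $|Qu_k(x)-Qu_{k+1}(x)|\ge2^{-k/16}$.

For coefficients $\omega_k\in[0,1]$ put
\[
g=\sum\nolimits_{k_0\le k<k_1}\omega_k\,2^{3k/4}u_k .
\]
By (\ref{k0}), $\|\Delta g\|_\infty\le\min(\varepsilon,1/(2\Lambda))$, and so $\sigma(g)\le1$.

To avoid cancellations, take the $\omega_k$ independent and uniform on $[0,1]$. Fix $x\in W_1$ and $k=k(x)$. By (\ref{mean}), $E^xS_{2^k}(\Delta g)$ is an affine function of $\omega_k$, with slope at least $2\cdot2^{11k/16}$ in absolute value. Therefore the inequality
\begin{equation}
|E^xS_{2^k}(\Delta g)|>2^{10k/16},\qquad k=k(x), \label{large}
\end{equation}
fails with probability at most $2^{-k/16}\le\varepsilon/3$. By Fubini's theorem we can fix the $\omega_k$ so that (\ref{large}) holds on a set $W_2\subset W_1$ of measure at least $1-2\varepsilon/3$.

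By (\ref{variance}), the integral of $\mathrm{Var}^x(S_{2^k}(\Delta g))$ is at most $2^k$. Markov's inequality and (\ref{k0}) show that, outside a set of measure at most $\varepsilon/3$,
\[
\mathrm{Var}^x(S_{2^k}(\Delta g))\le2^{9k/8}\quad\text{for all }k\ge k_0 .
\]
Let $W$ consist of the points of $W_2$ where this holds. For $x\in W$ and $k=k(x)$, Chebyshev's inequality gives, with $P^x$-probability at least $3/4$,
\[
|S_{2^k}(\Delta g)|\ge2^{10k/16}-2\cdot2^{9k/16}\ge10\cdot2^{k/2}.
\]
In the last step we used $2^{k/16}\ge5$, which follows from (\ref{k0}). Take $N'=2^{k_1}$. $\square$

\bigskip

The next lemma confines such a coboundary to a small almost invariant set. It then has little effect under $P$, but keeps its full effect when the chain starts in that set.

\begin{lemma}\label{localize}
Let the chain be ergodic and let $(B_n)$ be almost invariant of size $p$. Let $g$ be bounded, $0<\eta<1$ and $N'\ge1$. For all large $n$, with $U=B_n$, there is a bounded function $\tilde g$ such that

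(i) $\|\Delta\tilde g\|_\infty\le2\|\Delta g\|_\infty$;

(ii) $\sigma(\tilde g)\le\sqrt p\,\sigma(g)+\eta$ and $\pi(|Q\tilde g|>1)\le p+\eta$;

(iii) $E\max_{k\le N'}|S_k(\Delta\tilde g)-1_U(\xi_0)S_k(\Delta g)|\le\eta$.
\end{lemma}

Proof. Adding a constant to $g$ changes neither $\Delta g$ nor $\sigma(g)$, so assume $\pi(g)=0$. Put
\[
C_l=\frac1l\sum\nolimits_{j=1}^lQ^j,\qquad K_l=\sum\nolimits_{j=0}^{l-1}(1-j/l)Q^j .
\]
Then $(I-Q)K_l=K_l(I-Q)=I-C_l$. By the mean ergodic theorem we can fix $l$ so that $\rho=\|C_lg\|_2$ satisfies $2N'\rho<\eta$. Define $\tilde g=K_l(1_U\Delta g)$. Then $\Delta\tilde g=(I-C_l)(1_U\Delta g)$, which gives (i).

Below, $o(1)$ refers to $n\to\infty$. For fixed $j$ and bounded $h$,
\[
\|Q^j(1_Uh)-1_UQ^jh\|_2\le\|h\|_\infty(j\,\partial(U))^{1/2}=o(1).
\]
Hence $\|\tilde g-1_U(g-C_lg)\|_2=o(1)$, and therefore
\begin{equation}
\|\tilde g-1_Ug\|_2\le\rho+o(1),\qquad\|Q\tilde g-1_UQg\|_2\le\rho+o(1). \label{close}
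\end{equation}
Also $\|M_1(1_Ug)-1_U(\xi_0)M_1(g)\|_2=o(1)$. By (\ref{indep}), this gives $\sigma(1_Ug)^2\to p\,\sigma(g)^2$, so $\sigma(\tilde g)\le\sqrt p\,\sigma(g)+\rho+o(1)$. The second bound in (\ref{close}) gives $\pi(|Q\tilde g|>1)\le p+\rho^2+o(1)$. This proves (ii).

Finally, (\ref{close}) gives $\|\Delta\tilde g-1_U\Delta g\|_2\le2\rho+o(1)$. Moreover, $1_U(\xi_k)=1_U(\xi_0)$ for all $k\le N'$ with probability $1-o(1)$. So the left side of (iii) is at most $2N'\rho+o(1)$. $\square$

\bigskip

\textbf{Proof of Theorem \ref{converse}}

\bigskip

By Lemma \ref{almostinv} and (\ref{intersect}), there is $a\in(0,1)$ such that almost invariant sequences of every size $a^r$ exist. Choose $p_i\in\{a,a^2,\dots\}$, with repetitions, so that
\[
p_i\to0\quad\text{and}\quad\sum\nolimits_ip_i=\infty .
\]
Since the chain is not deterministic, there is a bounded function $\Phi_0$ with $\sigma(\Phi_0)=1$. Put $N_0'=0$.

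We proceed by induction on $i\ge1$. Suppose that $N_{i-1}'$ and a bounded function $\Phi_{i-1}$ have been defined, with $v_{i-1}:=\sigma(\Phi_{i-1})\ge1$. Let
\[
Y_{i,n}=\frac{S_n(\Delta\Phi_{i-1})}{v_{i-1}\sqrt n}.
\]
By (\ref{GL}) we can choose $N_i>N_{i-1}'$ and a set $O_i$ with $\pi(O_i)\le2^{-i}$ such that, for all $n\ge N_i$, we have $\tau_n\ge v_{i-1}$ and
\begin{equation}
\sup_y|P(Y_{i,n}\le y)-P(N(0,1)\le y)|\le\frac1i,\qquad\sup_{x\notin O_i}P^x(|Y_{i,n}|\ge4)\le\frac1{10}. \label{base}
\end{equation}

Apply Lemma \ref{block} with $N=N_i$ and $\varepsilon=2^{-i}/(N_iv_{i-1})$, and denote the outcome by $g_i$, $N_i'$, $W_i$. Then apply Lemma \ref{localize} to $g_i$ and $N_i'$, with $p=p_i$ and $\eta=2^{-i}$, to obtain $U_i$ and $\tilde g_i$. By (\ref{indep}) we may also require that
\begin{equation}
\pi(U_i\cap C)\ge\tfrac12p_i\,\pi(C) \label{BC}
\end{equation}
for every $C$ in the finite algebra generated by $U_1,\dots,U_{i-1}$. Finally put $\Phi_i=\Phi_{i-1}+s_iv_{i-1}\tilde g_i$. By the parallelogram law, the sign $s_i=\pm1$ can be chosen so that $v_i=\sigma(\Phi_i)\ge v_{i-1}$. This completes the induction.

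Define
\[
f=\Delta\Phi_0+\sum\nolimits_{i\ge1}s_iv_{i-1}\Delta\tilde g_i .
\]
By Lemma \ref{localize}(i), the $i$-th term is bounded by $2^{1-i}/N_i$. So $f$ is bounded and centered. Let $b_n=\sqrt n$ for $n<N_1$, and $b_n=v_{i-1}\sqrt n$ for $N_i\le n<N_{i+1}$. Then $\sqrt n\le b_n\le\tau_n\sqrt n$.

For $N_i\le n<N_{i+1}$, the terms of index larger than $i$ contribute at most $n\sum_{j>i}2^{1-j}/N_j\le1$ to $S_n$. Thus
\begin{equation}
\Big|\frac{S_n}{b_n}-Y_{i,n}-s_i\frac{S_n(\Delta\tilde g_i)}{\sqrt n}\Big|\le\frac1{\sqrt n}. \label{split}
\end{equation}

Consider first the stationary law. By Lemma \ref{localize}(ii),
\[
\frac{\|M_n(\tilde g_i)\|_2}{\sqrt n}\le20\sqrt{p_i}+2^{-i},\qquad P\big(|Q\tilde g_i(\xi_0)-Q\tilde g_i(\xi_n)|>2\big)\le2p_i+2^{1-i}.
\]
Let $n\to\infty$, with $i$ determined by $N_i\le n<N_{i+1}$. By (\ref{martingale}), $S_n(\Delta\tilde g_i)/\sqrt n\to0$ in probability. Together with (\ref{base}) and (\ref{split}), this gives $S_n/b_n\Rightarrow N(0,1)$ under $P$.

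Consider now the chain started at a point. By (\ref{BC}),
\[
\pi\Big(\bigcap\nolimits_{j\le i\le k}U_i^c\Big)\le\prod\nolimits_{j\le i\le k}(1-p_i/2)\to0\quad\text{as }k\to\infty .
\]
So a.e.\ $x$ belongs to infinitely many $U_i$. By the Borel--Cantelli lemma, a.e.\ $x$ belongs to $W_i\setminus O_i$ for all large $i$. The bounds in Lemma \ref{localize}(iii) are summable in $i$, so for a.e.\ $x$,
\begin{equation}
E^x\max_{k\le N_i'}|S_k(\Delta\tilde g_i)-1_{U_i}(x)S_k(\Delta g_i)|\to0 . \label{agree}
\end{equation}

Fix $x$ with these three properties, and let $i\to\infty$ along the indices for which $x\in U_i$. Lemma \ref{block} provides $n\in[N_i,N_i']\subset[N_i,N_{i+1})$ such that $P^x(|S_n(\Delta g_i)|\ge10\sqrt n)\ge1/2$. By (\ref{base}) and (\ref{agree}), with $P^x$-probability at least $1/2-1/10-o(1)$ we have both $|Y_{i,n}|<4$ and $|S_n(\Delta\tilde g_i)|\ge10\sqrt n-1$. On this event (\ref{split}) gives $|S_n|/b_n\ge6-2/\sqrt n$, which is at least $5$ for large $n$. $\square$

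\bigskip

\textbf{End of the proof of Theorem \ref{main}}

\bigskip

We have proved that (a) implies (b), and (c) is a special case of (b). If (a) fails, Theorem \ref{converse} contradicts (c), because $P(|N(0,1)|\ge5)<2/5$. $\square$

\end{document}
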